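\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{open}{Open question}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\caR}{\mathcal R}
\newcommand{\caT}{\mathcal T}
\newcommand{\caX}{\mathcal X}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\past}{\mathrm{past}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{{(\gamma)}}

\begin{document}

\title{\bf Critical dynamics of the abelian avalanche model at constant addition rate above four dimensions}
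\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract}: The abelian sandpile is driven by adding grains at the same rate everywhere. On $\Zd$, however, its critical dynamics has been constructed only for addition rates that decay fast enough for each site to topple finitely often. We determine the zero dissipation limit of the abelian avalanche model in dimensions $d>4$ for all bounded addition rates. At constant rate the stationary process oscillates. On the time scale of the dissipation it converges to a deterministic periodic motion. Sampled once per period, it converges to a translation invariant Markov process whose invariant measure is the critical sandpile measure. The Bak--Tang--Wiesenfeld chain in large cubes oscillates in the same way. It follows that the known summability condition on the rates is necessary for an unsampled limit to exist. For $d\le4$ the configuration is frozen on the time scale of the dissipation. The proof identifies the critical measure in $d>4$ with the Haar measure of a compact group on which additions act by translation.
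\end{quote}

\tableofcontents

\section{Introduction}

Self-organized criticality is a statement about a dynamics. In the {\em abelian sandpile model} of Bak, Tang \& Wiesenfeld \cite{btw} and Dhar \cite{dhar}, grains fall at uniformly chosen sites and are carried away by avalanches. The stationary measure has an infinite-volume limit \cite{aj,jr}, and much is now known about a single avalanche in that limit; see for instance \cite{hut,br}.

Much less is known about the process itself. Its constructions, by Maes, Redig \& Saada on the tree \cite{mrs1} and by J\'arai \& Redig on $\Zd$, $d\ge3$ \cite{jr}, require the addition rates $\varphi$ to satisfy
\begin{equation}\label{summ}
 \sum_{x}\varphi(x)G(0,x)<\infty ,
\end{equation}
where $G$ is the Green's function. This excludes the constant rate that defines the model. At constant rate, the expected number of topplings at a site is infinite in every time interval.

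J\'arai, Redig \& Saada \cite{jrs} approached the critical process through the {\em abelian avalanche model}, in which heights are continuous and each toppling dissipates an amount $\gamma$. For $\gamma>0$ they constructed the dynamics on $\Zd$ for all bounded rates. They proved that it converges to the critical dynamics as $\gamma\downarrow0$, again under \eqref{summ}. We find out what happens when \eqref{summ} fails. Our results are the following, with $\T=\R/\Z$.

\begin{enumerate}
\item {\em The zero dissipation limit for all bounded rates.} Let $d\ge5$. There is a map $\Phi$ from $\T^{\Zd}$ to height configurations such that, as $\gamma\downarrow0$, the stationary process is approximated in probability by
\[
 \Phi\big(\theta+t\,G^\ga\varphi+Z_t\big).
\]
Here $\theta$ is i.i.d.\ uniform, $G^\ga$ is the massive Green's function, and $Z$ is an explicit L\'evy process (Theorem \ref{thm:main}). The whole divergence is in the deterministic term. As a consequence, the limit $\gamma\downarrow0$ exists if and only if \eqref{summ} holds (Corollary \ref{cor:nec}).

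\item {\em Time-periodicity at constant rate.} For $d\ge5$ and $\varphi\equiv1$, the randomly driven process converges on the time scale $\gamma$ to a deterministic periodic motion. Sampled once per period, it converges to a stationary, translation invariant Markov process on critical configurations. The Bak--Tang--Wiesenfeld chain in a cube of side $n$ also oscillates, with period of order $n^{-2}$, and has a Markov limit after sampling (Theorem \ref{thm:const}).

\item {\em The sandpile group in infinite volume.} For $d\ge5$, the map $\Phi$ is an isomorphism between Haar measure on $\T^{\Zd}$ and the critical measure. It turns the addition operators into translations (Theorem \ref{thm:group}).

\item {\em The role of dimension four.} For $d\le4$ the periodic motion is absent: the configuration does not move on the time scale $\gamma$ (Proposition \ref{prop:low}).
\end{enumerate}

For deterministic driving the period is easy to see, since adding $\gamma$ everywhere and toppling every site once restores the configuration; compare Gabrielov \cite{gab}, and Narayan \& Middleton \cite{nm} on charge density waves. With Poisson driving only a fraction $\gamma$ of the sites receives anything during one period. The phase survives this noise when $\sum_xG(0,x)^2<\infty$, that is, when $d>4$.

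The coordinates $\theta$ are the toppling invariants of \cite{drsv}. Schmidt \& Verbitskiy \cite{sv} used summable versions of them to map the critical sandpile onto a compact group, the harmonic model. For fixed integer dissipation, the group structure in infinite volume is due to \cite{mrs2,sv}. Invariants also govern the spectral gap on finite tori \cite{hjl} and the periodic orbits of \cite{ls}. In all of this the invariants are functions of the heights. Our main task is the converse at criticality: to recover the heights near a point from the invariants near that point, uniformly in the volume and the dissipation.

We do not construct the limit process for $d\le4$, and we do not settle the question of \cite{jrs} on the toppling probability exponent in $d=2,3$.

\section{Overview of the model and outline of the paper}

\subsection{The abelian avalanche model}

We write $x\sim y$ for neighbors in $\Zd$, $|x|$ for the Euclidean norm, $B_R(x)=x+[-R,R]^d\cap\Zd$, $B_R=B_R(0)$, and $\deg_A(x)$ for the number of neighbors of $x$ in $A$. For $\gamma\in[0,1]$, the toppling matrix $\Delta^\ga$ has entries $2d+\gamma$ on the diagonal, $-1$ between neighbors, and $0$ elsewhere. Its restriction to $\Lambda\subseteq\Zd$ is $\Delta^\ga_\Lambda$, with inverse $G^\ga_\Lambda$. We drop $\gamma$ when it is $0$, and $\Lambda$ when it is $\Zd$.

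A configuration $\eta\in\R^\Lambda$ is {\em stable} if $\eta_x<2d+\gamma$ for all $x$. An unstable site $x$ topples by subtracting $\Delta^\ga_\Lambda(x,\cdot)$ from $\eta$. A finite non-empty set $A$ is {\em forbidden} for $\eta$ if $\eta_x<\deg_A(x)$ for all $x\in A$, and $\eta$ is {\em allowed} if no set is forbidden. Allowed configurations are non-negative. Let $\caR^\ga_\Lambda$ be the set of stable allowed configurations. For finite $\Lambda$, let $m^\ga_\Lambda$ be normalized Lebesgue measure on it. We extend configurations by $0$ outside $\Lambda$, and use the metric
\[
 \dist(\eta,\eta')=\sum_x2^{-|x|}\min\{|\eta_x-\eta'_x|,1\}.
\]

A {\em system} is a pair $(\Lambda,\gamma)$ with $\Lambda$ finite, or with $\Lambda=\Zd$ and $\gamma>0$. We write $(\Lambda,\gamma)\to(\Zd,0)$ if $\gamma\to0$ and $\Lambda$ eventually contains every finite set. Fix a bounded $\varphi:\Zd\to(0,\infty)$, and let $N_t(x)$ be independent Poisson processes of rates $\varphi(x)$. In each system, $\eta_0$ has law $m^\ga_\Lambda$ and is independent of $N$, and $\eta_t$ is the stabilization of $\eta_0+N_t$. When $\gamma=0$, the fractional parts of the heights never change, and the integer parts perform the Bak--Tang--Wiesenfeld dynamics.

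\subsection{Known results}

Put $g(x)=(1+|x|)^{2-d}$. We use the following facts.

\begin{itemize}
\item[(F1)] For finite $\Lambda$, the set $\caR^\ga_\Lambda$ meets each coset of $\Delta^\ga_\Lambda\Z^\Lambda$ in $\R^\Lambda$ exactly once, and has volume $\det\Delta^\ga_\Lambda$. The same holds on any finite network with a sink \cite{gab}, \cite[Section 3.2]{jrs}.
\item[(F2)] For $\gamma>0$, $m^\ga_\Lambda$ has a limit $m^\ga$ as $\Lambda\uparrow\Zd$. As $(\Lambda,\gamma)\to(\Zd,0)$, $m^\ga_\Lambda$ converges, in total variation on each finite set of sites, to a translation invariant measure $m$ on $\caR$. Under $m$, the fractional parts are i.i.d.\ uniform and independent of the integer parts. See \cite{aj}, \cite[Appendix]{jr}, and \cite[Theorems 4.1, 4.3]{jrs} with their proofs.
\item[(F3)] In every system, $(\eta_t)$ is stationary, and $\eta_t=\eta_0+N_t-\Delta^\ga_\Lambda n_t$ with $n_t$ integer valued and $0\le n_t\le G^\ga_\Lambda(\eta_0+N_t)$. On $\Zd$, single avalanches are a.s.\ finite and preserve $m^\ga$, and $n_t$ is the increasing limit of the toppling numbers caused by the additions in finite sets \cite[Section 5]{jrs}.
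\item[(F4)] For $d\ge3$, the avalanche caused by adding one grain at $x$ is $m$-a.s.\ finite, and the resulting map $a_x$ preserves $m$ \cite{jr}, \cite[Section 7]{jrs}.
\item[(F5)] For $d\ge3$, $G(x,y)\asymp g(x-y)$ and $G^\ga_\Lambda(x,y)\le Cg(x-y)e^{-c\sqrt\gamma|x-y|}$ \cite[Lemma 3.1]{jrs}.
\end{itemize}

Except in Section \ref{ssec:low}, we assume $d\ge5$. We freely use the convolution bounds $g^2*g\le Cg$ and, for $\alpha,\alpha'>0$ with $\alpha+\alpha'<d$,
\begin{equation}\label{conv}
 \sum_y(1+|y|)^{\alpha-d}(1+|x-y|)^{\alpha'-d}\le C(1+|x|)^{\alpha+\alpha'-d}.
\end{equation}

\subsection{Outline of the paper}

Section \ref{sec:finite} introduces the phase field $\theta$, on which the dynamics is a translation. It also proves a Markov property for the heights along Wilson's algorithm. Section \ref{sec:fluct} uses this property to bound exponential moments of weighted sums of heights, and large deviations of spatial averages.

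In Section \ref{sec:group} we show that $\theta$ determines the heights in infinite volume. The difference of two potentials with the same phases obeys a maximum principle. By the exponential moments its high level sets cannot percolate, so it is bounded. We can therefore take the supremum of all potentials with given phases, and complete it to an allowed configuration that is a function of $\theta$. The large deviation bound shows that this configuration has law $m$. Section \ref{sec:dyn} deduces the results on the dynamics.

\section{The model in finite volume}\label{sec:finite}

\subsection{The phase field}

In a system $(\Lambda,\gamma)$, define the {\em potential} and the {\em phase field} of $\eta$ by
\[
 h_{\Lambda,\gamma}=G^\ga_\Lambda(\eta-\E\eta),\qquad \theta=h_{\Lambda,\gamma}\bmod1 ,
\]
where the mean is taken under $m^\ga_\Lambda$. Outside $\Lambda$ we complete $\theta$ by independent uniform variables that do not change in time, and we let $G^\ga_\Lambda$ be $0$. Let $\theta_t$ be the phase field of $\eta_t$.

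\begin{lemma}\label{lem:phase}
In every system, $\theta_t$ has Haar distribution on $\T^{\Zd}$, and $\theta_t=\theta_0+G^\ga_\Lambda N_t$ modulo $1$.
\end{lemma}
\begin{proof}
For finite $\Lambda$, (F1) says that $G^\ga_\Lambda$ induces a bijection from $\caR^\ga_\Lambda$ to $\T^\Lambda$. Its Jacobian is constant, which gives the first claim. For $\gamma>0$ the kernel $G^\ga$ is summable. Hence $(\eta,h_{V,\gamma})$ converges in law to $(\eta,h_{\Zd,\gamma})$ as $V\uparrow\Zd$, and the claim extends to $\Zd$. For the second claim, apply $G^\ga_\Lambda$ to the identity in (F3). On $\Zd$ this is legitimate because $n_t$ a.s.\ grows at most polynomially.
\end{proof}

\subsection{The burning bijection and a Markov property}

Let $\Lambda$ be finite. The network $\widetilde\Lambda$ is obtained by identifying all sites outside $\Lambda$ to a sink. Lattice edges are called {\em ordinary} and have weight $1$. Each site is also joined to the sink by a {\em dissipative} edge of weight $\gamma$. Let $\caT$ be a spanning tree of $\widetilde\Lambda$, chosen with probability proportional to the product of its weights. The set $\past(y)$ consists of the sites whose path to the sink contains $y$.

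By Wilson's algorithm \cite{wil}, $\caT$ can be revealed one branch at a time. If the sites not yet in the tree form the set $U$, the next branch is the loop erasure of the {\em walk in $U$} from a chosen site. This is simple random walk, killed on leaving $U$ and also, with probability $\gamma/(2d+\gamma)$, at each step. The starting site may depend on the branches already revealed.

We recall the bijection of Majumdar \& Dhar \cite{md}, in the form of \cite[Section 3.5]{jrs}. Let $\ell(y)$ be the number of ordinary edges on the path from $y$ to the sink, with $\ell=0$ outside $\Lambda$. Fix an order $\prec$ on the unit vectors. If the path from $y$ starts with a dissipative edge, put $\xi_y=2d$. If it starts with the lattice edge from $y$ to $y^+$, put
\begin{equation}\label{burn}
 \xi_y=\sum_{z\sim y}\Big(\one\{\ell(z)\ge\ell(y)\}+\one\{\ell(z)=\ell(y)-1,\ z-y\prec y^+-y\}\Big).
\end{equation}
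With $V_y$ i.i.d.\ uniform on $[0,1)$, let $\eta_y=2d+\gamma V_y$ in the first case and $\eta_y=\xi_y+V_y$ in the second.

\begin{lemma}\label{lem:markov}
Let $\tau$ be a subtree of $\widetilde\Lambda$ containing the sink, and let $U$ be the set of sites not in $\tau$. Given $\tau\subseteq\caT$, the restriction of $\eta$ to $U$ has law $m^\ga_U$. In particular $\eta$ has law $m^\ga_\Lambda$.
\end{lemma}
\begin{proof}
Given $\tau\subseteq\caT$, the other edges form the weighted spanning tree of $\widetilde U$, and $\ell$ is fixed outside $U$. By \eqref{burn}, $\ell(y)$ is the least $t\ge0$ such that at most $\xi_y$ neighbors of $y$ have $\ell\ge t$. So the values of $\xi$ on $U$ determine the sets $\{\ell\le t\}$ by induction on $t$, and then they determine the tree. Thus different trees give disjoint boxes of values of $\eta$ on $U$, and the volume of each box is the weight of its tree.

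The boxes consist of stable configurations. These are allowed, because a site $y\in A$ with minimal $\ell(y)$ has $\xi_y\ge\deg_A(y)$. By the matrix-tree theorem the total volume of the boxes is $\det\Delta^\ga_U$, so by (F1) they fill $\caR^\ga_U$.
\end{proof}

\subsection{Influence of the boundary on the mean height}

We write $\E_U$ for expectation under $m^\ga_U$, and $\PP_U$ for the law of the tree of $\widetilde U$.

\begin{lemma}\label{lem:infl}
For finite $U$, $\beta\subseteq U$ and $y\in U\setminus\beta$,
\[
 \big|\E_U\eta_y-\E_{U\setminus\beta}\,\eta_y\big|\le C\sum_{x\in\beta}g(x-y)^2 .
\]
\end{lemma}
\begin{proof}
We first derive the formula
\begin{equation}\label{mean}
 \E_U\eta_y=d+\frac\gamma2+\frac12\sum_{z\sim y}\PP_U\big(z\in\past(y)\big),
\end{equation}
following \cite{pri,jw}. Let $A$ be the largest set with $y\in A\subseteq U$ and $\eta_x<\deg_A(x)$ for all $x\in A\setminus\{y\}$. It does not depend on $\eta_y$, and it contains every forbidden set. So, given the other heights, $\eta_y$ is uniform on $[\deg_A(y),2d+\gamma)$.

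The elements of $\caR^\ga_U$ with a prescribed $A$ are described by three separate conditions. The function $\eta-\deg_A$ is stable and allowed in the network with $A$ deleted; $\eta$ is stable and allowed in the graph $A$ with sink $y$; and $\eta_y$ lies in the interval above. By (F1), the three volumes are the total weights of, respectively, the spanning trees of the first network, the spanning trees of $A$, and the edges from $y$ that leave $A$. Their product is the weight of the trees with $\past(y)=A$. Hence $A$ has the law of $\past(y)$, and \eqref{mean} follows.

Now $z\in\past(y)$ means that the loop erasure of the walk from $z$ contains $y$. Use the same walk in $U$ and in $U\setminus\beta$. The two loop erasures can disagree about $y$ only if the walk hits some $x\in\beta$ and afterwards either visits $y$ or erases $y$. In the second case it visits $w,y,x,w$ in this order, for some site $w$. The total probability is at most
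\[
 C\sum_{x\in\beta}\Big(g(x-y)^2+g(x-y)\sum_wg(w-y)^2g(x-w)\Big)\le C\sum_{x\in\beta}g(x-y)^2 .\qedhere
\]
\end{proof}

\section{Fluctuations of the height field}\label{sec:fluct}

\subsection{Exponential moments of weighted sums}

\begin{definition}
Let $b\ge0$ be a finitely supported function on $\Zd$, not identically zero. Put $a=Gb$ and
\[
 I(b)=\sum_{x,x'}b(x)b(x')(1+|x-x'|)^{-1/5}.
\]
For $K\ge1$, we call $b$ {\em $K$-regular} if for every $x$ we have $Ga(x)\le K$, and $a(y)\ge a(x)/K$ whenever $K|y-x|^2\le Ga(x)/a(x)$.
\end{definition}

The function $a$ is positive and superharmonic. In particular $a(y)\le2d\,a(x)$ for $y\sim x$.

\begin{proposition}\label{prop:exp}
There are $c,C>0$, depending only on $d$ and $K$, with the following property. If $b$ is $K$-regular, $\Lambda$ is finite, $\gamma\in[0,1]$, $|w|\le a$ and $|\lambda|\le c$, then
\[
 \E_\Lambda\exp\Big(\lambda\sum_{y\in\Lambda}w_y(\eta_y-\E_\Lambda\eta_y)\Big)\le\exp\big(C\lambda^2I(b)\big).
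\]
\end{proposition}
\begin{proof}
Let $S=\sum_yw_y\eta_y$ and $M(\tau)=\E[S\mid\tau\subseteq\caT]$. We reveal $\caT$ by Wilson's algorithm. At a given stage, let $\tau$ be the current tree and $U$ the set of remaining sites. Let $\beta\subseteq U$ be the set of sites of the next branch, $\tau'$ the enlarged tree, and $U'=U\setminus\beta$.

\medskip\noindent{\bf Step 1: The effect of one branch.} We claim that
\begin{equation}\label{incr}
 |M(\tau')-M(\tau)|\le C\sum_{x\in\beta}a(x).
\end{equation}
The sites $y\in\beta$ contribute at most this much, because heights are bounded. By Lemmas \ref{lem:markov} and \ref{lem:infl}, the sites $y\in U'$ contribute at most $C\sum_{x\in\beta}(g^2*a)(x)$. This suffices, since $g^2*G\le CG$.

For $y\in\Lambda\setminus U$, the height $\xi_y$ is either $2d$ or, by \eqref{burn}, a sum over $z\sim y$ of known $\{0,1\}$-valued functions of $\ell(z)$. For $z\in U$, generate $\ell(z)$ under the two conditionings from the same walk. The two values agree unless the walk hits $\beta$. For $z\in\beta$ we bound this probability by $1$, at a total cost of $C\sum_{z\in\beta}a(z)$. For $z\in U'$ the probability is $\sum_{x\in\beta}\sum_{x'\sim x,\,x'\in U'}G^\ga_{U'}(z,x')$. Since $a$ is superharmonic and $G^\ga_{U'}$ is symmetric,
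\[
 \sum_{z\in U'}G^\ga_{U'}(z,x')\sum_{y\sim z,\ y\notin U'}a(y)\le a(x').
\]
Summing over $x$ and $x'$ completes the proof of \eqref{incr}.

\medskip\noindent{\bf Step 2: A functional that decreases along the algorithm.} Put $\delta=2/d$. For $\mu>0$ let $s_\mu=(\Delta^\ga_U+\mu)^{-1}a$, and define
\[
 \Psi(U)=\sum_{\mu\in\{1/2,\,1/4,\,\dots\}}\mu^{1-\delta}\sum_{y\in U}a(y)s_\mu(y).
\]
Each term decreases when $U$ shrinks. By (F5), $\sum_\mu\mu^{1-\delta}G^{(\mu)}(0,x)\le C(1+|x|)^{2\delta-d}$. We apply \eqref{conv} twice and note that $d-4-2\delta\ge1/5$. This gives
\begin{equation}\label{psi0}
 \Psi(\Lambda)\le CI(b).
\end{equation}

Let $s'_\mu$ be the function corresponding to $U'$, and $f=s_\mu-s'_\mu$. Let $\mathcal E$ be the quadratic form of $\Delta^\ga_U+\mu$. Then $\mathcal E(s'_\mu,f)=0$, so $\sum_ya(y)f(y)=\mathcal E(f,f)$. Also $f=s_\mu$ on $\beta$. For $\beta'\subseteq\beta$, the Cauchy--Schwarz inequality for $\mathcal E$ gives
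\[
 \Big(\sum_{x\in\beta'}f(x)\Big)^2\le\mathcal E(f,f)\sum_{x,x'\in\beta'}G(x,x')\le C\,\mathcal E(f,f)\,|\beta'|^{1+2/d}.
\]
Therefore, for each dyadic $\mu$ and non-empty $\beta'\subseteq\beta$,
\begin{equation}\label{decr}
 \Psi(U)-\Psi(U')\ge c\,(\mu|\beta'|)^{1-\delta}\min_{x\in\beta'}s_\mu(x)^2 .
\end{equation}

\medskip\noindent{\bf Step 3: Choice of the next starting site.} Let $s=G^\ga_Ua$ and $s_*=\max_Us\le K$. We start the next walk at a site $x_0$ where $s(x_0)=s_*$, breaking ties in a fixed order. We show that for some $c_0>0$,
\begin{equation}\label{progress}
 \PP\big(\Psi(U)-\Psi(U')\ge c_0s_*^2\ \big|\ \tau\big)\ge c_0 .
\end{equation}
Let $X$ be simple random walk from $x_0$, and $\sigma$ its killing time. Call $k$ a {\em cut time} if $X[0,k]$ and $X[k+1,\infty)$ are disjoint. As $d\ge5$, each $k$ is a cut time with probability at least some $c_*>0$ \cite[Chapter 3]{law}. Put $a_0=a(x_0)$, $\eps=c_*/(12K)$ and $n=\lfloor\eps s_*/a_0\rfloor$.

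If $n=0$, then $s_{1/2}(x_0)\ge a_0/(2d+2)\ge cs_*$. So \eqref{progress} follows from \eqref{decr} with $\beta'=\{x_0\}$.

Let $n\ge1$. Since $\E\,a(X_k)\le a_0$, the Markov property gives $s_*\le na_0+s_*\PP(\sigma>2n)$. Thus $\PP(\sigma\le2n)\le\eps$. Let $B$ be the Euclidean ball around $x_0$ with squared radius $s_*/(Ka_0)$. By regularity, $a\ge a_0/K$ on $B$. By Kolmogorov's inequality, $X$ leaves $B$ within $2n$ steps with probability at most $2K\eps$.

Let $p(x)$ be the probability that the walk from $x$ survives $n$ steps and stays in $B$ during them. For $k<n$ we have $\E[p(X_k);\sigma>k]\ge1-3K\eps$. Hence the event $\{\sigma>k,\ p(X_k)\ge1/2\}$ has probability at least $1-c_*/2$. Call $k<n$ {\em good} if this event occurs and $k$ is a cut time. Each $k<n$ is good with probability at least $c_*/2$. So with probability at least $c_*/4$ there are at least $c_*n/4$ good times.

The positions at good times are distinct and lie on the loop erasure. Let $\beta'$ be the set of these positions, and take a dyadic $\mu\in[1/(2n),1/n]$. For $x\in\beta'$ we have $s_\mu(x)\ge c\,n\,p(x)\,a_0/K\ge c's_*$. Now \eqref{decr} gives \eqref{progress}.

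\medskip\noindent{\bf Step 4: A supermartingale.} Let $D=M(\tau')-M(\tau)$, which has conditional mean zero. By \eqref{incr}, $|D|\le CY$ with $Y=\sum_{k<\sigma}a(X_k)$. From any starting site, the mean of $Y$ is at most $(2d+1)s_*$. So the Markov property gives $\E Y^j\le j!\,((2d+1)s_*)^j$. For small $|\lambda|$ it follows that
\[
 \E[e^{2\lambda D}\mid\tau]\le\exp(C_1\lambda^2s_*^2).
\]
Put $C_2=C_1/c_0^2$. By \eqref{progress}, again for small $|\lambda|$,
\[
 \E\big[e^{-2C_2\lambda^2(\Psi(U)-\Psi(U'))}\mid\tau\big]\le1-c_0\big(1-e^{-2c_0C_2\lambda^2s_*^2}\big)\le\exp(-C_1\lambda^2s_*^2).
\]
By Cauchy--Schwarz, $\exp(\lambda M(\tau)+C_2\lambda^2\Psi(U))$ is a supermartingale. The algorithm ends with $\Psi(\varnothing)=0$, so \eqref{psi0} yields
\[
 \E\exp\big(\lambda(\E[S\mid\caT]-\E S)\big)\le\exp(C\lambda^2I(b)).
\]
Finally, $S-\E[S\mid\caT]$ is a linear combination of the centered variables $V_y$, with coefficients bounded by $a(y)$. By Hoeffding's lemma it contributes a factor at most $\exp(\lambda^2\sum_ya(y)^2)$, and $\sum_ya(y)^2\le CI(b)$ by \eqref{conv}.
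\end{proof}

\subsection{Large deviations of spatial averages}

Let $\psi$ be a measurable function of the heights in $B_r$, with $|\psi|\le1$, and let $\psi_y$ be its translate by $y$. Write $\overline\psi_n$ for the average of $\psi_y$ over $y\in B_{n-r}$.

\begin{proposition}\label{prop:ld}
For every $\eps>0$ there is $c>0$ such that, for all large $n$,
\[
 m_{B_n}\big(|\overline\psi_n-\E_m\psi|>\eps\big)\le e^{-cn^d}.
\]
\end{proposition}
\begin{proof}
Let $\Lambda=B_n$ and $\gamma=0$. By (F2), choose $R\ge r$ such that $|\E_U\psi-\E_m\psi|\le\eps/4$ for all finite $U\supseteq B_R$. For an integer $q$, let $\tau_0$ be the union of the paths in $\caT$ from the sites of $q\Zd\cap\Lambda$ to the sink. Let $U_0$ be the set of sites not in $\tau_0$.

\medskip\noindent{\bf Step 1: The tree $\tau_0$ is sparse.} Call $x$ {\em exposed} if at least two tree edges at $x$ begin self-avoiding paths in $\caT$ that leave $B_M(x)$. This event depends only on the edges touching $B_M(x)$. If $x$ is not exposed, then $\past(x)\subseteq B_M(x)$.

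The wired trees converge to the uniform spanning forest, whose components have one end \cite{pem,blps}. So the expected fraction of exposed sites is as small as we like, once $M$ and then $n$ are large. The number of exposed sites is a Lipschitz function of the edge indicators, with a constant depending on $M$. For a $1$-Lipschitz function $F$ of the uniform spanning tree of a graph with $v$ vertices, $\PP(F-\E F\ge t)\le\exp(-t^2/(8v))$ \cite[Theorem 1.1]{pp}.

A site of $\tau_0$ has a site of $q\Zd$ in its past. So it is exposed, or lies in $B_M(x)$ for some $x\in q\Zd$. Choose $M$ and then $q$ large. Outside an event of probability $e^{-cn^d}$, all but a fraction $\eps/8$ of the sites $y\in B_{n-r}$ then satisfy $B_R(y)\subseteq U_0$.

\medskip\noindent{\bf Step 2: Concentration in $U_0$.} Condition on $\tau_0$. By Lemma \ref{lem:markov}, $\eta$ has law $m_{U_0}$ on $U_0$. Let $S$ be the sum of $\psi_y$ over the $y$ with $B_R(y)\subseteq U_0$. Each term has mean within $\eps/4$ of $\E_m\psi$. It remains to show that $S$ is concentrated.

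Generate $m_{U_0}$ from the tree of $\widetilde{U_0}$, revealed by Wilson's algorithm in any order. As $U_0$ misses $q\Zd$, the lifetime of the walk in any $U\subseteq U_0$ has an exponential tail that depends only on $q$ and $d$. By \eqref{burn}, $\psi_y$ is a function of the variables $V$ and of the paths from the sites of $B_{r+1}(y)$.

Generate these paths from the same walks before and after a branch $\beta$ is revealed. They coincide unless one of the walks hits $\beta$. So the branch changes the conditional mean of $S$ by at most
\[
 C\sum_y\sum_{z\in B_{r+1}(y)}\sum_{x\in\beta}G_U(z,x)\le C(q,r)\,|\beta| .
\]
We obtain a martingale with at most $|\Lambda|$ increments, which have uniformly exponential conditional tails. Given the tree, each $V_y$ affects a bounded number of terms of $S$. By the exponential Chebyshev inequality, $|S-\E S|\le\eps|B_{n-r}|/4$ outside an event of probability $e^{-cn^d}$.
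\end{proof}

\section{The sandpile group in infinite volume}\label{sec:group}

\subsection{The potential under the critical measure}

Let $\zeta$ be the mean height under $m$.

\begin{lemma}\label{lem:pot}
(i) The series $h(x)=\sum_yG(x,y)(\eta_y-\zeta)$ converges in $L^2(m)$. The field $h=h(\eta)$ is stationary, and $\Delta h=\eta-\zeta$ a.s.\\
(ii) As $(\Lambda,\gamma)\to(\Zd,0)$, the pair $(\eta,h_{\Lambda,\gamma})$ converges in law to $(\eta,h(\eta))$ under $m$. In particular
\[
 \Theta(\eta):=h(\eta)\bmod1
\]
has Haar distribution on $\T^{\Zd}$.
\end{lemma}
\begin{proof}
Let $b$ be the uniform probability on $B_R$. Then $a(x)\asymp(R+|x|)^{2-d}$ and $Ga(x)\asymp(R+|x|)^{4-d}$. So $b$ is $K$-regular with $K=K(d)$, and $I(b)\le CR^{-1/5}$. Letting $\lambda\to0$ in Proposition \ref{prop:exp}, we get
\begin{equation}\label{tail}
 \mathrm{Var}\Big(\sum_{y\notin B_R}w_y\eta_y\Big)\le CR^{-1/5}\qquad\text{whenever }|w|\le g .
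\end{equation}
This holds uniformly over finite systems. By (F2) it also holds under $m$, for finitely supported $w$.

Suppose that $w_n$ are finitely supported, $|w_n|\le Cg(\cdot-x)$, and $w_n\to G(x,\cdot)$ pointwise. By \eqref{tail}, $\sum_yw_n(y)(\eta_y-\zeta)$ converges in $L^2(m)$, to a limit that does not depend on the sequence. This proves (i).

For (ii), split $h_{\Lambda,\gamma}(x)$ into the contributions of $B_R(x)$ and of its complement. The first converges jointly with $\eta$ by (F2). The second is uniformly small by \eqref{tail}. Systems on $\Zd$ are limits of finite ones, as in the proof of Lemma \ref{lem:phase}, and that lemma gives the last claim.
\end{proof}

\subsection{Potentials with the same phases are at bounded distance}

Call $f:\Zd\to\R$ {\em stable}, or {\em allowed}, if the configuration $\Delta f+\zeta$ has that property for $\gamma=0$. The next lemma is a form of the least action, or no-passing, principle \cite{mid}.

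\begin{lemma}\label{lem:max}
Let $f$ be stable, $f'$ allowed, and $u=f-f'$ integer valued. Then no set $\{u\ge j\}$ has a finite connected component.
\end{lemma}
\begin{proof}
Otherwise, let $A$ be the set where $u$ attains its maximum on such a component. For $x\in A$ we have $\Delta u(x)\ge2d-\deg_A(x)$. Hence $\Delta f'(x)+\zeta<2d-\Delta u(x)\le\deg_A(x)$, and $A$ is forbidden.
\end{proof}

\begin{proposition}\label{prop:bounded}
There is an integer $J=J(d)$ with the following property. If $\eta,\eta'$ both have law $m$ and $\Theta(\eta)=\Theta(\eta')$ a.s., then $\sup_x|h(\eta)(x)-h(\eta')(x)|\le J$ a.s.
\end{proposition}
\begin{proof}
We use a union bound over sparse Cantor sets, a device from dependent percolation; see \cite{rath}. Let $L=64$. Define families of finite sets by $\caX_0(z)=\{\{z\}\}$ and
\[
 \caX_k(z)=\big\{X\cup X':\ X\in\caX_{k-1}(z),\ X'\in\caX_{k-1}(z'),\ \|z'-z\|_\infty=L^k\big\}.
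\]
By induction, an infinite connected set containing $z$ contains a member of each $\caX_k(z)$. A member of $\caX_k(z)$ has $2^k$ points and lies in $B_{2L^k}(z)$, and its two halves are at distance at least $L^k/2$. Since $|\caX_k|\le(3L^k)^d|\caX_{k-1}|^2$, we have $|\caX_k(z)|\le\exp(C2^k)$.

Fix $X\in\caX_N(z)$, and let $b=\one_X$. As $L^{1/5}>2$, we have $I(b)\le C2^N$. We check that $b$ is regular. Given $x$, let $x_*$ be a nearest point of $X$, and $\rho=1+|x-x_*|$. Let $k$ be the least integer with $L^k\ge4\rho$, or $k=N$ if that is smaller. The $2^k$ points in the level $k$ set containing $x_*$ are within distance $C\rho$ of $x$. For each $j$ with $k<j\le N$, level $j$ adds $2^{j-1}$ points, at distance at least $L^j/4$ from $x$. Therefore
\[
 a(x)\ge c\,2^k\rho^{2-d},\qquad Ga(x)\le C\,2^k\rho^{4-d}\le C' .
\]
So $Ga(x)/a(x)\le C\rho^2$. Moreover $a(y)\ge c\,a(x)$ for $|y-x|\le\rho$. Thus $b$ is $K$-regular with $K=K(d)$.

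Apply Proposition \ref{prop:exp} with $w=G_\Lambda\one_X$, and let $\Lambda\uparrow\Zd$ using Lemma \ref{lem:pot}(ii). For some $\lambda=\lambda(d)>0$ we obtain
\[
 \E_m\exp\Big(\pm\lambda\sum_{x\in X}h(x)\Big)\le\exp(C2^N).
\]
Put $u=h(\eta)-h(\eta')$. The probability that $u>J$ on all of $X$ is at most $2\exp((C-\lambda J/2)2^N)$. For $J$ large, the sum of these probabilities over $\caX_N(z)$ tends to $0$ as $N\to\infty$. Hence $\{u>J\}$ a.s.\ has no infinite component. By Lemma \ref{lem:max} it has no finite one, so it is empty. The same applies to $-u$.
\end{proof}

\subsection{The phases determine the heights}

\begin{theorem}\label{thm:group}
Let $d\ge5$. There is a measurable map $\Phi:\T^{\Zd}\to\caR$, commuting a.s.\ with translations of $\Zd$, such that
\[
 \Phi(\Theta(\eta))=\eta\quad m\text{-a.s.},\qquad \Theta(\Phi(\theta))=\theta\quad\text{Haar-a.s.}
\]
Moreover $a_x\Phi(\theta)=\Phi(\theta+G(x,\cdot))$ a.s., for every $x\in\Zd$.
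\end{theorem}
\begin{proof}
Let $\eta$ have law $m$, and write $h=h(\eta)$, $\theta=\Theta(\eta)$.

\medskip\noindent{\bf Step 1: A stable potential that is a function of $\theta$.} Let $f(x)$ be the essential supremum of $h(x)$ under the conditional law given $\theta$. Apply Proposition \ref{prop:bounded} to two conditionally independent copies of $\eta$. This gives $h\le f\le h+J$ a.s. The possible values of $h(x)$ lie in one coset of $\Z$. So $f=\theta$ modulo $1$, and $h(x)=f(x)$ with positive conditional probability. On that event $\Delta f(x)\le\Delta h(x)$. Hence $f$ is a.s.\ stable.

\medskip\noindent{\bf Step 2: An allowed potential that is a function of $\theta$.} Let $\mathcal F$ be the countable family of stable $f'\ge f$ such that $f'-f$ is integer valued and finitely supported. Put $H=\sup\mathcal F$. For $f'\in\mathcal F$ the set $\{f'-h\ge J+1\}$ is finite, hence empty by Lemma \ref{lem:max}. Thus $h\le H\le h+J$.

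The maximum of two stable functions is stable. So on any finite set, $H$ agrees with some member of $\mathcal F$, and $H$ is stable. Suppose that $A$ is forbidden for $\Delta H+\zeta$. Take $f'\in\mathcal F$ equal to $H$ on $A$ and its neighbors. Then $f'+\one_A$ is stable, which contradicts the definition of $H$.

Hence $F(\theta):=\Delta H+\zeta$ lies in $\caR$. The field $H$ is a translation equivariant function of the i.i.d.\ field $\theta$. It is square integrable and equals $\theta$ modulo $1$.

\medskip\noindent{\bf Step 3: $F(\theta)$ has law $m$.} Let $\Lambda=B_n$, with outer boundary $\partial\Lambda$. On $\partial\Lambda$ write $H=\tilde\theta+k$, where $\tilde\theta$ has values in $[0,1)$ and $k\in\Z^{\partial\Lambda}$. Let $P_\Lambda$ denote harmonic extension from $\partial\Lambda$. The restriction of $F(\theta)$ to $\Lambda$ lies in $\caR_\Lambda$. By (F1) it is the unique $\eta^k\in\caR_\Lambda$ with
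\[
 G_\Lambda\eta^k=\theta+\zeta G_\Lambda\one-P_\Lambda(\tilde\theta+k)\quad\text{modulo }1,\text{ on }\Lambda .
\]
This equation defines $\eta^k$ for every deterministic $k$ as well. Each such $\eta^k$ has law $m_\Lambda$, because $\theta$ on $\Lambda$ is independent of $\theta$ on $\partial\Lambda$.

With probability at least $1/2$, the actual vector $k$ has $\sum_z|k_z|\le C|\partial\Lambda|$. There are at most $\exp(C'n^{d-1})$ such vectors. So for every event $E$ depending on the heights in $\Lambda$,
\[
 \PP(F(\theta)\in E)\le\tfrac12+\exp(C'n^{d-1})\,m_\Lambda(E).
\]
Take for $E$ the event of Proposition \ref{prop:ld}. For large $n$, with probability at least $1/3$, $\overline\psi_n(F(\theta))$ is within $\eps$ of $\E_m\psi$. By the ergodic theorem, it converges to $\E\psi(F(\theta))$. As $\eps$ and $\psi$ are arbitrary, $F(\theta)$ has law $m$.

\medskip\noindent{\bf Step 4: Conclusion.} By Step 3, $h(F(\theta))$ is defined. The field $v=H-h(F(\theta))$ is stationary, square integrable and harmonic. So $\sum_{z\sim0}\E(v(z)-v(0))^2=2\E[v(0)\Delta v(0)]=0$, and $v$ is constant in space. By ergodicity it equals a deterministic constant $c_1$. Thus $\Theta(F(\theta))=\theta-c_1$ a.s.

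Define $\Phi(\theta)=F(\theta+c_1)$. Then $\Phi(\theta)$ has law $m$, and $\Theta(\Phi(\theta))=\theta$ a.s. Hence $(\Phi(\theta),\theta)$ has the same law as $(\eta,\Theta(\eta))$, which gives $\eta=\Phi(\Theta(\eta))$ a.s.

By (F4), $a_x\eta=\eta+\one_{\{x\}}-\Delta n$ with $n$ integer valued and finitely supported, and $a_x\eta$ has law $m$. So $h(a_x\eta)=h(\eta)+G(x,\cdot)-n$, and the last claim follows.
\end{proof}

\section{Zero dissipation limit of the stationary processes}\label{sec:dyn}

\subsection{General bounded addition rates}

Since $G(x,\cdot)$ is square summable, the series
\[
 Z_t(x)=\sum_yG(x,y)\big(N_t(y)-t\varphi(y)\big)
\]
converges in $L^2$. The process $Z$ has stationary independent increments and is continuous in probability.

\begin{theorem}\label{thm:main}
Let $d\ge5$, let $\varphi$ be bounded, and let $t_0<\infty$. As $(\Lambda,\gamma)\to(\Zd,0)$,
\[
 \sup_{0\le t\le t_0}\E\,\dist\Big(\eta_t,\ \Phi\big(\theta_0+t\,G^\ga_\Lambda\varphi+Z_t\big)\Big)\longrightarrow0 .
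\]
Here $\theta_0$, the phase field of $\eta_0$, has Haar distribution and is independent of $Z$.
\end{theorem}
\begin{proof}
For $\eps>0$, choose a continuous map $\Phi_\eps:\T^{\Zd}\to[0,2d]^{\Zd}$ with $\E\,\dist(\Phi(\theta),\Phi_\eps(\theta))\le\eps$ for Haar distributed $\theta$. Since $\Phi_\eps$ is uniformly continuous, we have the following principle:
\begin{equation}\label{lusin}
 \begin{gathered}
 \text{if $\theta_n,\theta_n'$ are Haar distributed and $\theta_n-\theta_n'\to0$ in probability,}\\
 \text{then }\E\,\dist(\Phi(\theta_n),\Phi(\theta_n'))\to0 .
 \end{gathered}
\end{equation}
By stationarity, $\E\,\dist(\eta_t,\Phi(\theta_t))$ does not depend on $t$. By Lemma \ref{lem:pot}(ii) and Theorem \ref{thm:group}, its upper limit is at most
\[
 \eps+\E_m\,\dist\big(\eta,\Phi_\eps(\Theta(\eta))\big)\le2\eps .
\]
So it tends to $0$. By Lemma \ref{lem:phase}, $\theta_t$ differs from $\theta_0+tG^\ga_\Lambda\varphi+Z_t$ by $(G^\ga_\Lambda-G)(N_t-t\varphi)$. At a site $x$, this has mean zero and variance at most
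\[
 t_0\,\|\varphi\|_\infty\sum_y\big(G(x,y)-G^\ga_\Lambda(x,y)\big)^2,
\]
which tends to $0$ by dominated convergence. Both fields are Haar distributed, so \eqref{lusin} completes the proof.
\end{proof}

Under \eqref{summ}, $G^\ga\varphi$ converges, and we recover the limit of \cite[Theorem 7.1]{jrs} for finite-dimensional distributions. The condition cannot be weakened.

\begin{corollary}\label{cor:nec}
Let $d\ge5$, $\Lambda=\Zd$, $\varphi$ bounded and $t>0$. The law of $(\eta_0,\eta_t)$ converges as $\gamma\downarrow0$ if and only if \eqref{summ} holds.
\end{corollary}
\begin{proof}
Suppose that $tG^\ga\varphi\to f$ in $\T^{\Zd}$ along a sequence $\gamma\downarrow0$. By Theorem \ref{thm:main} and \eqref{lusin}, the law of $(\eta_0,\eta_t)$ converges along it to that of $(\Phi(\theta),\Phi(\theta+f+Z_t))$. This proves sufficiency. Under the limit law, $\Theta(\eta_t)-\Theta(\eta_0)=f+Z_t$, and
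\[
 \E\,e^{2\pi iZ_t(0)}=\exp\Big(t\sum_y\varphi(y)\big(e^{2\pi iG(0,y)}-1-2\pi iG(0,y)\big)\Big)\ne0 .
\]
So the limit law determines $f(0)$. If \eqref{summ} fails, then $G^\ga\varphi(0)$ increases continuously to infinity as $\gamma\downarrow0$. By compactness, every value of $f(0)\in\T$ then occurs along some sequence.
\end{proof}

\subsection{Constant addition rate}

\begin{theorem}\label{thm:const}
Let $d\ge5$ and $\varphi\equiv1$. Let $\theta$ be Haar distributed and independent of $Z$. In the sense of finite-dimensional distributions in $t,s\ge0$, the following hold.
\begin{itemize}
\item[(i)] For $\Lambda=\Zd$, as $\gamma\downarrow0$,
\[
 \eta_{\gamma(\lfloor t/\gamma\rfloor+s)}\ \Longrightarrow\ \Phi\big(\theta+s+Z_t\big).
\]
\item[(ii)] For $\gamma=0$ and $\Lambda=B_n$, put $\kappa_n=G_\Lambda\one(0)\asymp n^2$. As $n\to\infty$,
\[
 \eta_{(\lfloor t\kappa_n\rfloor+s)/\kappa_n}\ \Longrightarrow\ \Phi\Big(\theta+s+Z_t-\frac{t\,|\cdot|^2}{2d}\Big).
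\]
\end{itemize}
For fixed $s$, each limit is a stationary Markov process in $t$. It is continuous in probability and has invariant measure $m$, and in case (i) it is translation invariant. For fixed $t$, each limit is the orbit of the deterministic flow $\eta\mapsto\Phi(\Theta(\eta)+s)$. This flow has minimal period $1$ and changes only the integer parts of the heights.
\end{theorem}
\begin{proof}
In case (i), $G^\ga\one=1/\gamma$. At time $t'=\gamma(\lfloor t/\gamma\rfloor+s)$, the deterministic term in Theorem \ref{thm:main} therefore equals $s$ modulo $1$. Also $Z_{t'}\to Z_t$ in probability, and \eqref{lusin} gives the claim.

In case (ii) the same argument applies, once we know that
\[
 v_n(x):=G_\Lambda\one(x)-\kappa_n+|x|^2/(2d)\longrightarrow0\qquad\text{for each }x .
\]
The function $v_n$ is harmonic in $B_n$, is $O(n^2)$, and is invariant under the symmetries of the cube. By the difference estimates for harmonic functions \cite[Section 1.7]{law}, its second differences near $0$ are $O(1)$, and its third differences are $O(1/n)$. It vanishes at $0$ and is even in each coordinate, so it is locally bounded. Every subsequential limit is a harmonic polynomial of degree at most $2$ that vanishes at $0$ and has the symmetries of the cube. Such a polynomial is zero.

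In both cases, the argument of $\Phi$ is a process in $t$ with stationary independent increments on $\T^{\Zd}$, started from Haar measure. By Theorem \ref{thm:group}, it can be recovered a.s.\ from its image at each time. This gives stationarity and the Markov property. Continuity in probability follows from \eqref{lusin}. In case (i), translation invariance follows from that of $(\theta,Z)$ and the equivariance of $\Phi$.

Finally, $\Theta(\Phi(\theta+s))=\theta+s$ a.s., so $\Phi(\theta+s)\ne\Phi(\theta)$ a.s.\ for $s\notin\Z$. Modulo $1$ we have $\Phi(\theta+s)=\Delta\theta+\zeta$, which does not depend on $s$.
\end{proof}

\begin{remark}\rm
By Theorem \ref{thm:group}, a jump of $N(x)$ acts on the limit process as the critical addition operator $a_x$. So the limit in (i) is the sandpile dynamics with all sites driven at rate one, after the divergent drift has been removed. In (ii) the fractional parts are constant in time, and the statement concerns the original chain of \cite{btw}. One period corresponds to the addition of order $n^{d-2}$ grains.
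\end{remark}

\subsection{Dimensions two, three and four}\label{ssec:low}

The periodic motion of Theorem \ref{thm:const} disappears when the uniform spanning forest is connected.

\begin{proposition}\label{prop:low}
Let $2\le d\le4$, $\Lambda=\Zd$ and $\varphi\equiv1$. For every $s\ge0$, $\E\,\dist(\eta_{s\gamma},\eta_0)\to0$ as $\gamma\downarrow0$.
\end{proposition}
\begin{proof}
Write $n=n_{s\gamma}$. The height at $x$ changes by
\[
 N_{s\gamma}(x)-\gamma n(x)-\sum_{z\sim x}\big(n(x)-n(z)\big).
\]
By Dhar's formula, the first two terms each have mean at most $s\gamma$. Let $n^y$ be the vector of toppling numbers caused by one addition at $y$ in the stationary state. By (F3) and Fatou's lemma,
\[
 \E|n(x)-n(z)|\le s\gamma\sum_y\E|n^y(x)-n^y(z)| .
\]
In finite volume, $|n^y(x)-n^y(z)|$ is at most the number of waves that contain exactly one of $x,z$. We use the correspondence between waves and spanning trees \cite[Section 3.6]{jrs}. It shows that $\gamma$ times the mean of this number is the probability that $\caT$ contains the dissipative edge at $y$, and $\past(y)$ contains exactly one of $x,z$. This can happen for at most two sites $y$, and only if $x$ and $z$ are not joined by tree edges inside $B_R$.

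Single avalanches are finite under $m^\ga$, so their laws converge as the volume grows. By Fatou's lemma again, for each $R$,
\[
 \E|n(x)-n(z)|\le2s\,\PP^\ga\big(x\text{ and }z\text{ are not joined by tree edges inside }B_R\big),
\]
where $\PP^\ga$ is the infinite-volume law of the ordinary tree edges. By the transfer current theorem \cite{bp}, $\PP^\ga$ converges to the uniform spanning forest as $\gamma\downarrow0$. That forest is connected for $d\le4$ \cite{pem}. Let $\gamma\downarrow0$ and then $R\to\infty$.
\end{proof}

\begin{open}
For $2\le d\le4$ and $\varphi\equiv1$, does the stationary process converge as $\gamma\downarrow0$, without sampling, to a Markov process that is continuous in probability?
\end{open}

\end{document}
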